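\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{question}[theorem]{\indent\sc Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\CPL}{\mathrm{CPL}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\nef}{\mathrm{Nef}}
\newcommand{\pos}{\mathrm{Cone}}

\title{\uppercase{Primitive Collections without Projectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
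\maketitle

\begin{abstract}
Cox and von Renesse proved that the primitive inequalities define the nef cone of a quasi-projective toric variety whose fan has convex support. We study what happens without quasi-projectivity. In dimension three, a class is nef if and only if it is effective and satisfies the primitive inequalities. Effectivity can be omitted when the fan is not complete. For complete threefolds with a nonzero nef class, we classify the cases where it cannot be omitted, and all of them are singular. In particular, primitive relations generate the Mori cone of every smooth complete toric threefold with a nontrivial nef line bundle. We close with counterexamples and a question.
\end{abstract}

\section*{Introduction}

Batyrev \cite{bat} stated that the nef cone of a smooth projective toric variety is cut out by one inequality for each primitive collection. Cox and von Renesse \cite[Thm.\ 1.4]{cvr} proved this for all quasi-projective toric varieties whose fans have convex support of full dimension. Following a question of Casagrande \cite{cas} about smooth complete varieties, they conjectured that quasi-projectivity can be dropped \cite[Conj.\ 4.2]{cvr}. Their evidence consisted of examples and of Casagrande's theorem \cite[Thm.\ 5.6]{cas}, which covers smooth complete varieties that become projective after one smooth toric blow-up.

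We remove the hypothesis for large classes of threefolds and show that it cannot be removed in general. In dimension three, the conjecture holds for all non-complete fans. For complete fans with a nonzero nef class, it fails exactly for a family that we call twisted prisms. For smooth complete threefolds, it holds if there is a nonzero nef class or if the Picard number is at most six. The second case includes the examples of Picard number five found by Fujino and Payne \cite{fp}, which have no nontrivial nef line bundle. We also prove an ampleness criterion, valid in every dimension, which implies the theorem of \cite{cvr}.

The proofs in \cite{cvr} use extremal rays, which are not available here. We use the geometry of graphs on the $2$-sphere instead.

\subsection*{Notation}
We follow \cite{cvr} and cite it by the numbering of the arXiv version. Unless stated otherwise, $\Sigma$ is a fan in $N_\R\cong\R^n$ with convex support of dimension $n$, and $X$ is its toric variety. A ray $\rho\in\Sigma(1)$ is identified with its primitive generator. The space of piecewise-linear functions is $\PL(\Sigma)$, and the convex ones form the cone $\CPL(\Sigma)$. Thus $\nef(X)=\CPL(\Sigma)/M_\R$, and $X$ is quasi-projective exactly when some $\phi\in\PL(\Sigma)$ is strictly convex.

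Given $\phi$, we write $m_\sigma\in M_\R$ for the linear function that agrees with $\phi$ on a maximal cone $\sigma$. An interior wall $\tau$ gives a linear functional $l_\tau$ on $\PL(\Sigma)$ that measures the bend across $\tau$. The function $\phi$ is convex if and only if $l_\tau(\phi)\ge0$ for all $\tau$ \cite[Thm.\ 1.6]{cvr}.

We call $\phi$ \emph{effective} if $\phi\ge m$ on $|\Sigma|$ for some $m\in M_\R$. This says that $\sum_\rho\phi(\rho)D_\rho$ is $\R$-linearly equivalent to an effective divisor. Convex functions are effective.

In $\R^3$ we often identify a cone with its intersection with the unit sphere. Simplicial cones then become vertices, edges and triangles. For linearly independent $x,y$, the closed and open arcs given by $\pos(x,y)$ are written $[x,y]$ and $(x,y)$.

\subsection*{Outline of the paper}
Section 1 states the main theorem and proves the ampleness criterion. Section 2 treats effective functions and non-complete fans. Section 3 deals with complete fans that have a nonzero nef class, and Section 4 with smooth complete fans. Section 5 contains the counterexamples and describes the case that we leave open.

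\section{Primitive Inequalities and the Main Theorem}

\subsection{The Main Theorem}
A \emph{primitive collection} is a subset $P\subset\Sigma(1)$ that is minimal among the subsets lying in no cone of $\Sigma$. Put $s_P=\sum_{\rho\in P}\rho$ and
\[
\PI(\Sigma)=\Big\{\phi\in\PL(\Sigma)\ \Big|\ \phi(s_P)\le\sum_{\rho\in P}\phi(\rho)\ \text{for all primitive collections }P\Big\}.
\]
Then $\CPL(\Sigma)\subset\PI(\Sigma)$. Equality holds if and only if the primitive relations generate the Mori cone \cite[Prop.\ 1.10]{cvr}. Two rays either lie in a cone or form a primitive collection, so every $\phi\in\PI(\Sigma)$ satisfies
\begin{equation}\label{pair}
\phi(\rho+\rho')\le\phi(\rho)+\phi(\rho')\qquad\text{for all }\rho,\rho'\in\Sigma(1).
\end{equation}

\begin{definition}\label{prismdef}
Let $Q\subset\R^3$ be a polytope that is combinatorially a triangular prism and has $0$ in its interior. Call the three edges joining its triangular facets \emph{lateral}. A refinement $\Sigma$ of the fan over the faces of $Q$ is a \emph{twisted prism} if:
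\begin{enumerate}
\item every ray of $\Sigma$ meets a lateral edge, and
\item whenever three rays meet three different lateral edges and any two of them lie in a cone of $\Sigma$, they pass through the vertices of a triangular facet.
\end{enumerate}
\end{definition}

The simplest twisted prism appears in Example~\ref{ex3}.

\begin{theorem}[Main Theorem]\label{main}
Let $\Sigma$ be a fan in $N_\R\cong\R^n$ with convex support of dimension $n$.
\begin{enumerate}
\item A function $\phi\in\PL(\Sigma)$ is strictly convex if and only if it is effective and satisfies all primitive inequalities strictly.
\item If $n\le3$, then $\CPL(\Sigma)=\{\phi\in\PI(\Sigma)\mid\phi\text{ is effective}\}$.
\item If $n\le3$ and $\Sigma$ is not complete, then $\CPL(\Sigma)=\PI(\Sigma)$.
\item If $n=3$, $\Sigma$ is complete and $\nef(X)\ne0$, then $\CPL(\Sigma)=\PI(\Sigma)$ if and only if $\Sigma$ is not a twisted prism.
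\item If $n=3$, $\Sigma$ is smooth and complete, and either $\nef(X)\ne0$ or $X$ has Picard number at most $6$, then $\CPL(\Sigma)=\PI(\Sigma)$.
\end{enumerate}
\end{theorem}

Section 5 shows that effectivity is needed in (1) and (2), and that (2) and (3) fail for every $n\ge4$.

\subsection{Strict Inequalities}
For a linear function $m\le\phi$, let
\[
F_m=\{\rho\in\Sigma(1)\mid\phi(\rho)=m(\rho)\}.
\]
These sets are the cells of the regular subdivision defined by the heights $\phi(\rho)$, as in \cite[Ch.\ 7]{gkz}.

\begin{lemma}\label{lp}
If $\phi$ is effective and $x\in|\Sigma|$, then $x\in\pos(F_m)$ for some linear $m\le\phi$.
\end{lemma}

\begin{proof}
Minimize $\sum a_\rho\phi(\rho)$ subject to $\sum a_\rho\rho=x$ and $a_\rho\ge0$. This linear program is feasible, and it is bounded since $\phi$ is effective. An optimal dual solution is a linear function $m\le\phi$. By complementary slackness, an optimal $(a_\rho)$ is supported on $F_m$.
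\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
A strictly convex function is effective, and its maximal domains of linearity are cones of $\Sigma$. Hence its primitive inequalities are strict.

Conversely, let $\phi$ be effective with strict primitive inequalities. Take $x$ and $m$ as in Lemma~\ref{lp}. A primitive collection $P\subset F_m$ would give
\[
\phi(s_P)\ge m(s_P)=\sum_{\rho\in P}\phi(\rho).
\]
So $F_m$ contains no primitive collection and therefore lies in a cone of $\Sigma$. This gives $\phi(x)=m(x)$. Thus $\phi$ is a supremum of linear functions, hence convex. If $x=u+v$ and $\phi(x)=\phi(u)+\phi(v)$, then $\phi=m$ at $u$ and $v$. So $u,v\in\pos(F_m)$ lie in one cone of $\Sigma$.
\end{proof}

\begin{remark}\label{recover}
This implies the theorem of \cite{cvr}. Let $\psi$ be strictly convex and $\phi\in\PI(\Sigma)$. Let $t\ge0$ be minimal with $\phi+t\psi$ convex. If $t>0$, then $\phi+t\psi$ is strictly convex by part (1). This is an open condition, which contradicts minimality. So $\phi$ is convex.
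\end{remark}

\subsection{Subfans and Refinements}
The second part of the next lemma comes from the proof of \cite[Thm.\ 3.4]{cvr}.

\begin{lemma}\label{restrict}
Let $\phi\in\PI(\Sigma)$. Then $\phi$ satisfies the primitive inequalities of:
\begin{enumerate}
\item every subfan $\Sigma'$ of $\Sigma$ with convex support, of any dimension;
\item every refinement $\Sigma'$ of $\Sigma$ with $\Sigma'(1)=\Sigma(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a primitive collection for $\Sigma'$. Its proper subsets lie in cones of $\Sigma$. If $P$ itself lies in a cone of $\Sigma$, its inequality is an equality. Otherwise $P$ is a primitive collection for $\Sigma$.
\end{proof}

\section{The Effective Case}

\subsection{A Convexity Criterion}
The next result is a spherical relative of the fact that a maximal plane straight-line graph triangulates the convex hull of its vertices. Step (b) of the proof adapts the classical construction of a diagonal of a polygon, which goes back to Lennes \cite{len}.

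\begin{proposition}\label{key}
Let $K$ be a simplicial fan in $\R^3$ with arbitrary support. If $s_P\in|K|$ for every primitive collection $P$ of $K$, then $|K|$ is convex.
\end{proposition}

\begin{proof}
A \emph{gap} is an open arc $(y,x)$ that misses $|K|$ and has both ends in $|K|$. It suffices to show that there are no gaps.

(a) \emph{No gap joins two vertices.} Otherwise these vertices form a primitive collection whose sum lies on the gap.

(b) A \emph{corner} is a pair of edges $[\rho,\rho_1],[\rho,\rho_2]$ of $K$, with $\rho,\rho_1,\rho_2$ linearly independent, such that the interior of $T=\pos(\rho,\rho_1,\rho_2)$ misses $|K|$ near $\rho$. We claim that \emph{there are no corners}.

View $T$ as a plane triangle with base $[\rho_1,\rho_2]$. If $T$ contains other vertices of $K$, let $v$ be one of greatest height, and let $T'$ be the part of $T$ of height at least that of $v$. Otherwise let $T'=T$. Suppose an edge meets the interior of $T'$, and follow it in a direction of nondecreasing height. It must cross one of the two given edges or end at $\rho$, and both are impossible. Hence the interior of $T'$ misses $|K|$.

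If $v$ exists, then $(\rho,v)$ is a gap, contrary to (a). If not, $(\rho_1,\rho_2)$ is a gap or an edge, hence an edge by (a). Then $\{\rho,\rho_1,\rho_2\}$ is a primitive collection whose sum is interior to $T$. This contradicts the hypothesis.

(c) Let $(y,x)$ be a gap. By (a) we may assume that $x$ is not a vertex. Then $x$ is interior to an edge $E$ whose span does not contain $y$. Let $u$ be an end of $E$. Let $x'$ be the first point of $[x,u]$ such that $[y,x']$ contains a vertex other than $y$.

The only vertices in the triangle $\pos(y,x,x')$ lie on the side $[y,x']$, and no edge crosses the other two sides. So the interior of this triangle misses $|K|$. Let $z$ be the vertex of $[y,x']\setminus\{x'\}$ closest to $x'$, or $z=y$ if there is none. Then $(z,x')$ is a gap or lies in an edge. In the second case $x'=u$ and there is a corner at $u$. Thus $(z,x')$ is a gap. Moreover, either $x'=u$, or $z$ is a vertex different from $y$.

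In particular, some gap has a vertex as an end. Choose the gap $(y,x)$ and the end $u$ so that $y$ is a vertex and $\pos(y,x,u)$ contains as few vertices as possible. Now $z$ is a vertex, so $x'\ne u$ by (a), and hence $z\ne y$. But then $\pos(z,x',u)$ lies in $\pos(y,x,u)$ and does not contain $y$. This contradicts the choice.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $\phi\in\PI(\Sigma)$ be effective. The fan has a simplicial refinement with the same rays \cite[Cor.\ 3.2]{cvr}, so by Lemma~\ref{restrict} we may assume it is simplicial.

Take $x$ and $m$ as in Lemma~\ref{lp}. Let $K$ consist of the cones of $\Sigma$ generated by subsets of $F_m$, so that $|K|=\{\phi=m\}$. A primitive collection $P$ of $K$ is also one of $\Sigma$. Therefore
\[
m(s_P)\le\phi(s_P)\le\sum_{\rho\in P}\phi(\rho)=m(s_P),
\]
and $s_P\in|K|$. By Proposition~\ref{key}, $|K|=\pos(F_m)$, so $\phi(x)=m(x)$. As before, $\phi$ is a supremum of linear functions.
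\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $\phi\in\PI(\Sigma)$ and $L=|\Sigma|\cap(-|\Sigma|)$. The cones contained in $L$ form a complete fan of dimension at most two, which is projective. So $\phi$ is convex on $L$ by Lemma~\ref{restrict} and Remark~\ref{recover}.

Choose $m\in M_\R$ with $m\le\phi$ on $L$. Choose $m_0\in M_\R$ that vanishes on $L$ and is positive on $|\Sigma|\setminus L$. Then $m-sm_0\le\phi$ for large $s$. Hence $\phi$ is effective, and part (2) applies.
\end{proof}

Together with Lemma~\ref{restrict} and Remark~\ref{recover}, this gives the following.

\begin{corollary}\label{local}
If $n=3$ and $\phi\in\PI(\Sigma)$, then $\phi$ is convex on every convex set $W\ne\R^3$ that is a union of cones of $\Sigma$.
\end{corollary}

\section{The Complete Case}

In this section $\Sigma$ is complete, $n=3$, and $\psi\in\CPL(\Sigma)$ is not linear. A \emph{domain} is a maximal domain of linearity of $\psi$.

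\subsection{The Nef Threshold}

\begin{proposition}\label{threshold}
If $\phi\in\PI(\Sigma)$ is not convex, then $\phi+t\psi$ is linear for some $t>0$. In this case, every primitive collection lies in a domain.
\end{proposition}

\begin{proof}
Let $\theta\in\CPL(\Sigma)$ be nonlinear and suppose $l_\tau(\theta)=0$. The two cones adjacent to $\tau$ lie in one domain of linearity of $\theta$, so Corollary~\ref{local} gives $l_\tau(\phi)\ge0$.

Taking $\theta=\psi$ shows that $l_\tau(\psi)>0$ whenever $l_\tau(\phi)<0$. Let $t>0$ be the maximum of $-l_\tau(\phi)/l_\tau(\psi)$ over these walls. Then $\theta=\phi+t\psi$ is convex, and $l_\tau(\theta)=0$ for some wall with $l_\tau(\phi)<0$. So $\theta$ is linear.

It follows that $\pm\psi\in\PI(\Sigma)$, so all primitive inequalities of $\psi$ are equalities. Since $\psi$ is convex, $P$ lies in any domain containing $s_P$.
\end{proof}

\subsection{Polytopes without Inner Diagonals}
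The next lemma is a known fact about polytopes; see \cite{bk} for the general study of inner diagonals. We include a proof.

\begin{lemma}\label{polytope}
If any two vertices of a $3$-polytope $Q$ lie on a common facet, then $Q$ is a pyramid or a combinatorial triangular prism.
\end{lemma}

\begin{proof}
Let $G$ be a facet with the largest number of vertices, say $g_1,\dots,g_k$ in cyclic order. If $k=3$, the graph of $Q$ is complete and planar, so $Q$ is a tetrahedron. Assume that $k\ge4$ and that two vertices $v,w$ lie outside $G$.

The segments $vg_i$ lie in $\partial Q$ and cut $\partial Q\setminus G$ into $k$ regions. Say $w$ lies in the region with corners $v,g_1,g_2$. For $j\ge3$, the segment $wg_j\subset\partial Q$ must cross $vg_i$ for some $i\in\{1,2\}$. The two segments are then diagonals of one facet, so $g_i$ and $g_j$ are adjacent in $G$.

Hence $k=4$, and there are quadrilateral facets on $\{v,w,g_2,g_3\}$ and $\{v,w,g_1,g_4\}$. In them $vg_1,vg_2$ are diagonals and $vg_3,vg_4$ are edges. By the same argument, a third vertex outside $G$ would lie on a facet having some $vg_i$ as a diagonal. This is impossible, so $Q$ is a prism.
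\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Suppose $\CPL(\Sigma)\ne\PI(\Sigma)$. Proposition~\ref{threshold} has two consequences:
\begin{itemize}
\item[A.] Any two rays lie in a common domain.
\item[B.] Three rays that pairwise lie in cones of $\Sigma$ lie in a common domain.
\end{itemize}
The intersection $L$ of all domains is a linear subspace and a union of cones of $\Sigma$. By A it is not a plane.

Suppose $L$ is a line. The domains are wedges separated by at least three half-planes, each containing a ray outside $L$. By A there are exactly three half-planes, and they contain all rays. A ray in $L$ therefore lies on exactly three walls, one in each half-plane. The other ends of these walls violate B.

So $L=0$, and the domains are the cones over the facets of a polytope $Q$. Regard the rays as points of $\partial Q$. They include the vertices, and by A none is interior to a facet. By Lemma~\ref{polytope}, $Q$ is a pyramid or a prism.

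Suppose $Q$ is a pyramid. Call an edge of $Q$ \emph{marked} if its relative interior contains a ray. If the base has at least four vertices, then A shows that no edge at the apex is marked. If $Q$ is a tetrahedron, then A shows that any two marked edges meet. So they either lie in one facet or are the three edges at a vertex. In the second case this vertex lies on exactly three walls, whose other ends violate B.

We may therefore assume that all rays except the apex $v$ lie on the boundary of the base. Let $\sigma$ be a maximal cone of $\Sigma$ over the base. Then $\sigma(1)\cup\{v\}$ contains a primitive collection $P$, and $v\in P$. By Proposition~\ref{threshold}, $P$ lies in a facet $G$. The cone $\sigma\cap\pos(G)$ contains $P\setminus\{v\}$ and lies in a maximal cone of $\Sigma$ over $G$. Every such maximal cone contains $v$, because the other rays in $G$ lie on one edge. So $P$ lies in a cone, a contradiction.

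Thus $Q$ is a prism. An interior point of an edge of a triangular facet shares no facet with one of the vertices. So A and B give conditions (1) and (2) of Definition~\ref{prismdef}.

Conversely, let $\Sigma$ be a twisted prism, and let $\psi$ be the convex function with $Q=\{\psi\le1\}$. Suppose a primitive collection $P$ meets all three lateral edges. Every triple in $P$ with one ray on each lateral edge spans a triangular facet. The triangular facets are disjoint, so $P$ is a single such triple. But this triple generates a cone of $\Sigma$, which is absurd. Hence every primitive collection lies in a quadrilateral facet. It follows that $-\psi\in\PI(\Sigma)\setminus\CPL(\Sigma)$.
\end{proof}

\section{The Smooth Case}

Throughout this section $\Sigma$ is smooth and complete, $n=3$, and $\phi\in\PI(\Sigma)$ is not convex. In particular $X\ne\P^3$. Call a wall $\tau$ \emph{bad} if $l_\tau(\phi)<0$ and \emph{good} otherwise.

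\subsection{Cycles of Bad Walls}
Let $\tau=[a,b]$ be a wall with adjacent cones $\pos(a,b,c)$ and $\pos(a,b,d)$. There are integers $\alpha,\beta$ with
\[
c+d=\alpha a+\beta b,\qquad l_\tau(\phi)=\phi(c)+\phi(d)-\alpha\phi(a)-\beta\phi(b).
\]
We say that $\tau$ \emph{points to $b$} if $\alpha<0$, and that it \emph{points to $a$} if $\beta<0$. If $\alpha,\beta\ge0$, then $\tau$ is good by \eqref{pair}. So every bad wall points to at least one of its ends.

A bar denotes the image in $N/\Z b$. The images $\bar v$ of the neighbors of $b$ generate a smooth complete plane fan. Crossing the wall $[b,v]$ changes $m_\sigma$ by $l_{[b,v]}(\phi)$ times the primitive functional that vanishes on $b,v$ and is positive on the side entered. Going once around $b$ gives
\begin{equation}\label{balance}
\sum_v l_{[b,v]}(\phi)\,\bar v=0.
\end{equation}

\begin{lemma}\label{star}
Let $[a,b]$ be a bad wall pointing to $b$. Then $b$ has a neighbor $e$ with $\bar e=-\bar a$, and no other wall points to $b$.
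\end{lemma}

\begin{proof}
We begin with an observation about a smooth fan. Let $C$ be a strongly convex union of cones, such that each cone meeting the interior of $C$ has a generator in that interior. Let $q$ be an interior lattice point of $C$, and suppose all interior lattice points lie in $q+C$. Then $q$ is a ray. Indeed, $q$ is a sum of generators in $C$, one of which lies in $q+C$, so that generator equals $q$.

Suppose $b$ has only the neighbors $a,c,d$. Then $a+c+d=\beta b$, and $\{a,c,d\}$ is a primitive collection since $X\ne\P^3$. If $\beta\ge0$, its inequality says that $[a,b]$ is good. If $\beta<0$, the cones not containing $b$ fill $C=\pos(a,c,d)$. The vector $-b$ forms a lattice basis with any two of $a,c,d$, so the observation shows that $-b$ is a ray. Using \eqref{pair}, we get
\[
\phi(a)+\phi(c)+\phi(d)\ge|\beta|\,\phi(-b)\ge\beta\phi(b).
\]
Again $[a,b]$ is good. Hence $b$ has at least four neighbors.

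Choose coordinates with $\bar a=(0,1)$, $\bar c=(1,0)$ and $\bar d=(-1,\alpha)$. All other rays of the plane fan are interior to $C=\pos(\bar c,\bar d)$. By the observation, $(0,-1)$ is one of them. Finally, $[b,v]$ points to $b$ exactly when the two plane cones at $\bar v$ form an angle greater than $\pi$. For $v\ne a$, these two cones lie in $C$ or in a half-plane bounded by $\R\bar a$.
\end{proof}

\begin{proposition}\label{cycles}
The bad walls form disjoint cycles on the sphere. Each bad wall points to exactly one of its ends, and this orients the cycles. If $[a,b]$ is followed by $[b,b']$, then $b'\ne c,d$.
\end{proposition}

\begin{proof}
Let $B$ be the set of bad walls and $V$ the set of vertices to which they point. By Lemma~\ref{star}, $|B|\le|V|$.

Let $b\in V$ and use the coordinates above. The second coordinate is $1$ on $\bar a$, zero on $\bar c$, and negative on the other rays. By \eqref{balance}, some bad wall $[b,b']$ has $b'\ne a,c$. By symmetry, some bad wall $[b,b'']$ has $b''\ne a,d$.

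The wall $[b,b']$ does not point to $b$, so it points to $b'$. Hence $b\mapsto[b,b']$ is an injection $V\to B$, and therefore a bijection. So every bad wall points to exactly one end and is the wall assigned to its other end. Each $b\in V$ thus lies on exactly two bad walls, and $b'=b''$.
\end{proof}

We call these cycles \emph{bad}, and we keep the notation $a,b,b',c,d,e$ and $V$. Note that $\alpha<0\le\beta$. Name $c$ and $d$ so that $\bar b'\in\pos(\bar c,\bar e)$. Let $\Pi$ be the plane spanned by $a,b$, and let $m_d$ agree with $\phi$ on $\pos(a,b,d)$. Let $F$ be the maximal cone adjacent to $[b,e]$ on the same side of $\Pi$ as $c$.

\begin{lemma}\label{ray}
With this notation:
\begin{enumerate}
\item $\phi(e)\ge m_d(e)$. If $b'\ne e$, then also $m_F(c)>\phi(c)$.
\item $\phi$ is not convex on $\Pi$, and $a+e=\gamma b$ with $\gamma\ge1$.
\item $b\in\pos(V\setminus\{b\})$.
\end{enumerate}
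\end{lemma}

\begin{proof}
(1) Walk around $b$ from $\pos(a,b,d)$ toward $F$, first crossing $[b,d]$. The walls crossed before $[b,e]$ are good, and both $e$ and $c$ lie on the side entered. This gives $\phi(e)\ge m_d(e)$. If $b'\ne e$, then $[b,e]$ is good as well. So $m_F(c)\ge m_d(c)$, and $m_d(c)>\phi(c)$ because $[a,b]$ is bad.

(2) Put $w=c+d=\alpha a+\beta b$. By \eqref{pair},
\[
\phi(w)\le\phi(c)+\phi(d)<m_d(w).
\]
So $\phi$ is not convex on $\Pi$. Write $a+e=\gamma b$, so that $w=|\alpha|e+(\beta-|\alpha|\gamma)b$. By (1), $w\notin[b,e]$. Hence $|\alpha|\gamma>\beta\ge0$.

(3) By (1), $\phi\ge m_d$ on $[b,w]$ near $b$, with equality at $b$. Since $\phi(w)<m_d(w)$, the function $\phi$ is not convex on $[b,w]$. So $(b,w)$ meets a bad wall $[v,v']$, at a point $sb-ta$ with $s,t>0$. If $b\ne v,v'$, then $b\in\pos(a,v,v')$. Otherwise this wall is $[b,e]$, and $b\in\pos(a,e)$ by (2).
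\end{proof}

\subsection{Convex Cycles}

\begin{proposition}\label{noconvex}
No bad cycle is the boundary of a convex cone.
\end{proposition}

\begin{proof}
Suppose a bad cycle bounds the convex cone $K$. By Corollary~\ref{local}, $\phi$ is convex on $K$. By the same corollary and Lemma~\ref{ray}(2), $K$ is not a half-space. So the cycle has a vertex $b$ with $b'\ne e$. Then $c\in K$ and $e\notin K$. Let $H$ be the open half-space bounded by $\Pi$ that contains $c$. Its closure contains $K$.

Write $\phi'(y;x)$ for the right derivative of $t\mapsto\phi(y+tx)$ at $0$. Let $y\in\Sigma(1)\setminus K$ and $x\in K$ be linearly independent. The \emph{outer part} of $[y,x]$ is the arc $(y,x)\setminus K$. We say that $y$ \emph{sees} $x$ if $\phi$ is convex on the outer part and
\[
\phi(x)<\phi'(y;x).
\]
In that case, by convexity, every vertex on the outer part also sees $x$.

\emph{Claim.} Suppose $y$ sees $x$, and no maximal cone in $K$ that meets $[y,x]$ contains $-y$. Then $y$ sees a point $x'$ in one of these cones such that the outer part of $[y,x']$ contains a vertex.

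To prove this, we may assume that the outer part of $[y,x]$ contains no vertex. Let $m$ agree with $\phi$ on a maximal cone containing an initial piece of $[y,x]$. Then $\phi-m$ is nonnegative on the outer part and negative at $x$. Let $\sigma\subset K$ be a maximal cone containing the piece of the segment on which $\phi-m$ first becomes negative. The function $m_\sigma-m$ decreases along the segment, so
\begin{equation}\label{front}
m_\sigma(y)>m(y)=\phi(y).
\end{equation}
Replace $x$ by a point of this piece with $\phi(x)<m(x)$. Some generator $u$ of $\sigma$ satisfies $\phi(u)<m(u)$, so $\phi<m$ on the segment from $x$ to $u$. Let $x'$ be the first point of this segment for which the outer part of $[y,x']$ contains a vertex. If there is none, put $x'=u$.

We check that $y$ sees $x'$. If $y,x,u$ are linearly dependent, the outer part does not change, since $\pm y\notin\sigma$, and the assertion is clear. Otherwise consider the triangle $T=\pos(y,x,x')$. All vertices in $T\setminus K$ lie on $[y,x']$. A bad wall not contained in $K$ is disjoint from $K$ by Proposition~\ref{cycles}. It cannot cross the outer part of $[y,x]$, where $\phi$ is convex. So it does not meet the interior of $T$.

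Hence $\phi$ is convex on the outer part of each arc from $y$ through the interior of $T$. By continuity it is convex on the outer part of $[y,x']$. The walls from $y$ into the interior of $T$ are good. If $[y,x]$ starts along a wall, that wall reaches $K$, so it is good too. Therefore $\phi'(y;x')\ge m(x')>\phi(x')$, and $y$ sees $x'$.

It remains to exclude $x'=u$. Suppose $y$ sees $u$. If $y+u\notin K$, then
\[
\phi(y+u)\ge\phi(y)+\phi'(y;u)>\phi(y)+\phi(u).
\]
If $y+u\in K$, then convexity on $K$ and \eqref{front} give
\[
\phi(y+u)\ge m_\sigma(y+u)>\phi(y)+\phi(u).
\]
Both contradict \eqref{pair}. This proves the claim.

Now let $x=b+\varepsilon c$ with $\varepsilon>0$ small. Apart from $e$, the arc $[e,x]$ lies in the open star of $b$. It starts in $F$ and crosses only good walls before reaching $K$. By Lemma~\ref{ray}(1), $e$ sees $x$. The maximal cones in $K$ that meet $[e,x]$ contain $b$, so they meet $\Pi$ inside $[a,b]$. They therefore do not contain $-e=a-\gamma b$.

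The claim gives a point $x'$ and a vertex $y$ on the outer part of $[e,x']$. If $x'\in\Pi$, this outer part would be $(e,b)$, which contains no vertex. So $x'\in H$. Thus $y\in H$, and $y$ sees a point of $K$.

Among all vertices $y\in H$ that see a point of $K$, choose one with $\pos(y,K)$ minimal under inclusion. Since $-y\notin K$, the claim applies. It gives a point $x'$ seen by $y$, and a vertex $y'=\lambda y+\mu x'\in H$ with $\lambda,\mu>0$ that sees $x'$. By minimality, $y=\lambda'y'+z$ with $\lambda'>0$ and $z\in K$. Then
\[
(1-\lambda\lambda')y=\lambda'\mu x'+z\in K.
\]
Since $\pm y\notin K$, both sides vanish, so $-x'\in K$. Hence the outer part of $[y,x']$ is all of $(y,x')$. Convexity on this arc gives $\phi(x')\ge\phi'(y;x')$, a contradiction.
\end{proof}

Below we use the standard fact that a simple closed spherical polygon whose angles on one side are at most $\pi$ bounds a convex cone.

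\begin{corollary}\label{anti}
The function $-\phi$ is not effective.
\end{corollary}

\begin{proof}
Otherwise there is a linear $m\ge\phi$ with equality at some ray. The set $Z=\{\phi=m\}$ is a union of cones, and $Z\ne\R^3$. Let $\Omega$ be a component of its complement. Every wall in $\partial\Omega$ is bad.

Let $b$ be a vertex in $\partial\Omega$. The function $\phi-m$ has a maximum at $b$ and is not constant near $b$, so it is not convex there. Hence $b\in V$. Lemma~\ref{ray} gives
\[
\phi(a)+\phi(e)\ge\gamma\phi(b)=m(a)+m(e).
\]
So the opposite walls $[a,b]$ and $[b,e]$ lie in $Z$, and every angle of $\Omega$ at $b$ is at most $\pi$. Thus $\partial\Omega$ contains a bad cycle that bounds a convex cone, contrary to Proposition~\ref{noconvex}.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}(5)]
Suppose $\phi\in\PI(\Sigma)$ is not convex. If $\nef(X)\ne0$, then $-\phi$ is convex by Proposition~\ref{threshold}. This contradicts Corollary~\ref{anti}. It remains to show that $\Sigma$ has at least $10$ rays, so that the Picard number is at least $7$.

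We first show that $r=|V|\ge6$. By Proposition~\ref{noconvex}, $V$ spans $\R^3$. So the linear relations among its elements form a space of dimension $r-3$. By Lemma~\ref{ray}(3), for each $b\in V$ there is a relation that is negative at $b$ and nonnegative elsewhere. Hence none of the $r$ coordinate functionals on this space lies in the cone generated by the others. This is clearly impossible for $r=3$ or $4$. For $r=5$ we have five vectors in a plane. The five angles spanned by cyclically consecutive triples add up to $4\pi$. One of them is less than $\pi$, so its middle vector lies in the cone of the other two. Thus $r\ge6$.

Since the bad cycles are disjoint, at least two components of their complement in the sphere are discs. Let $R$ be the closure of such a disc. We show that $R$ has at least two interior vertices.

By Proposition~\ref{cycles}, no triangle of $\Sigma$ has two bad sides. Suppose $R$ has at most one interior vertex. An interior edge joining two boundary vertices would cut off a triangulated polygon with no interior vertex. Such a polygon has a triangle with two sides on $\partial R$. So there is no such edge, and $R$ is not a single triangle. Hence $R$ is the star of one vertex.

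Let $b$ be a vertex of $\partial R$. The center of the star is $c$ or $d$, and it is the only neighbor of $b$ between $a$ and $b'$ inside $R$. In particular $e$ is not strictly between them, so the angle of $R$ at $b$ is at most $\pi$. Then $R$ is convex, contrary to Proposition~\ref{noconvex}.

Interior vertices of the two discs do not lie in $V$. So $\Sigma$ has at least $6+2+2$ rays.
\end{proof}

\section{Are the Hypotheses Necessary?}

Indices in this section are taken modulo $3$.

\begin{example}\label{ex3}
Fix an integer $k\ge1$. In $\Z^3$ put
\[
x_i=e_i,\qquad y_i=-e_i-ke_{i+1}.
\]
The matrix with columns $-y_i$ has principal minors $1$ and $1+k^3$, all positive. By the partition theorem of \cite{stw}, this implies that the eight cones obtained by choosing one vector from each pair $\{x_i,y_i\}$ form a complete simplicial fan. Its primitive collections are these three pairs, with relations
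\[
x_i+y_i=ky_{i+1}+k^2x_{i+2}.
\]
Let $\phi(x_i)=0$ and $\phi(y_i)=-1$. Each primitive inequality reads $-k\le-1$, so $\phi\in\PI(\Sigma)$. But $x_1+kx_2+y_1=0$, while $\phi(x_1)+k\phi(x_2)+\phi(y_1)=-1$. So $\phi$ is not convex.

This disproves \cite[Conj.\ 4.2]{cvr} and shows that effectivity is needed in Theorem~\ref{main}(2). For $k\ge2$ the inequalities are strict, so it is needed in part (1) as well. The dimension and the Picard number are both $3$. Both are minimal for a complete simplicial counterexample, because complete toric surfaces are projective, and so are complete simplicial toric varieties of Picard number at most $2$ \cite{rt}.

For $k=1$ the fan is a twisted prism. It is the non-projective fan of Berchtold and Hausen \cite[Ex.\ 10.2]{bh}, and it arises from the smooth fan of \cite[Ex.\ 4.1]{cvr} by removing one ray. For $k\ge2$ it is the fan over a polyhedron of Sch\"onhardt's type \cite{sch}. Similar fans appear in \cite{fp,rt}. \hfill\qed
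\end{example}

\begin{example}\label{ex4}
In $\Z^4$ put $a_i=(e_i,0)$, $b_i=(e_i,1)$ and $c=(1,1,1,1)$. The $a_i$ and $b_i$ generate the cone over a prism, and $c$ is an interior point. Divide the three non-simplicial facets along $\pos(a_i,b_{i+1})$, and join $c$ to all boundary cones. The resulting simplicial fan has the three primitive relations
\[
a_{i+1}+b_i=a_i+b_{i+1}.
\]
Let $\phi(c)=1$ and $\phi(a_i)=\phi(b_i)=0$. Then $\phi$ is effective and lies in $\PI(\Sigma)$. It is not convex, since $c=a_1+a_2+b_3$.

For a complete example, also join $-c$ to the boundary cones and set $\phi(-c)=0$. The only new primitive collection is $\{c,-c\}$, and its inequality holds. Taking products with affine or projective spaces shows that parts (2) and (3) of Theorem~\ref{main} fail in every dimension $n\ge4$. \hfill\qed
\end{example}

Both examples are singular. Theorem~\ref{main} does not classify the singular complete threefolds with $\nef(X)=0$ for which $\CPL(\Sigma)\ne\PI(\Sigma)$. It also falls short of answering Casagrande's question for all smooth threefolds. We have not been able to settle the following case.

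\begin{question}
Let $X$ be a smooth complete toric threefold with $\nef(X)=0$ and Picard number at least $7$. Is every $\phi\in\PI(\Sigma)$ linear?
\end{question}

If $\phi$ is a counterexample, then neither $\phi$ nor $-\phi$ is effective. Moreover, the walls across which $\phi$ fails to be convex form disjoint cycles, none of which bounds a convex cone.

\end{document}
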